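\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Unramified cohomological invariants and\\ Noether's problem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\arrow{\rightarrow}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

Noether's problem asks whether the quotient of a representation by a group is a rational variety. For a finite $p$-group, the answer depends on the characteristic. Over the complex numbers, Saltman found $p$-groups for which the quotient is not even retract rational, because it has a nonzero unramified Brauer class \cite{SaltmanNoether}. Peyre found others using unramified cohomology of degree 3 \cite{Peyre}. In characteristic $p$, by a theorem of Kuniyoshi and Gasch\"utz, the quotient is always rational \cite{Kuniyoshi, Gaschutz}.

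Totaro found a similar contrast for cohomological invariants \cite{Totaro}. He computed the mod $p$ invariants of several group schemes in characteristic $p$, with values in Kato's groups $H^{n+1,n}$, and they turned out to be scarce. For instance, a finite group over a perfect field has no nonzero invariant with $n\geq 1$. So it is natural to ask whether this theory can obstruct rationality at all, as the mod $l$ theory does. Can a smooth group over an algebraically closed field of characteristic $p$ have a nonconstant {\it unramified }mod $p$ invariant? The basic case is an extension of a finite $p$-group by a torus, since torsors for a reductive group reduce to such a subgroup after a field extension of degree prime to $p$.

We show that the answer is yes, for every prime $p$. We construct a semidirect product $G=T\rtimes P$ over $\F_p$, with $T$ a split torus and $P$ a finite abelian $p$-group, that has a nonzero unramified invariant in $H^{3,2}$ over every field of characteristic $p$ (Theorem \ref{main}).

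It follows that the theorem of Kuniyoshi and Gasch\"utz is false for multiplicative actions. That is, there is a $P$-lattice $Y$ such that the field of invariants $k(Y)^P$ is not retract rational, hence not stably rational, for any field $k$ of characteristic $p$, algebraically closed or not (Theorem \ref{noether}). One can take $P=(\Z/p)^3\times \Z/p^2$ for $p$ odd, and $P=(\Z/2)^3\times \Z/16$ for $p=2$. We also get a negative answer to Noether's problem for a finite solvable group scheme of $p$-power order. The degree 3 cannot be lowered. In characteristic zero, Saltman and Barge used the Brauer group to find irrational multiplicative invariant fields \cite{SaltmanMult, Barge}. We prove that over an algebraically closed field of characteristic $p$, every multiplicative invariant field of every $p$-group has trivial unramified Brauer group (Theorem \ref{brauer}).

To our knowledge, these are the first smooth groups over an algebraically closed field for which Noether's problem has an obstruction at the characteristic. The $p$-torsion of the Brauer group was used to prove the irrationality of some conic bundles in characteristic $p=2$ by Auel, Bigazzi, B\"ohning, and von Bothmer \cite{ABBB}. Otabe studied retract rationality for finite connected group schemes \cite{Otabe}, and the recent preprint \cite{Forms} approaches Noether's problem in positive characteristic through unramified differential forms. Differential forms give no obstruction for a smooth group, because the quotient variety is then separably unirational.

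The difficulty is wild ramification. Away from the characteristic, a class is unramified once its residues vanish, and for the usual examples that is a matter of linear algebra. Here one has to control Artin-Schreier extensions with arbitrarily large conductors. Our main tool is Theorem \ref{norms}: if $x$ and $y$ are both norms from a wildly ramified cyclic extension, then $dx/x$ and $dy/y$ are nearly parallel, to a precision that grows with the conductor. We arrange for one class in $H^{3,2}$ to be written as a symbol in two ways, so that the multiplicative entries of each symbol are norms from an extension attached to the other. At any valuation where one of these extensions is ramified, one of the two symbols is forced to vanish. The idea of imposing relations that kill the ramification of a symbol comes from Saltman and from Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. To show that the class is not zero, we follow the method of Saltman \cite{SaltmanH3}, Peyre \cite{Peyre}, and Blinstein and Merkurjev \cite{BM}, which reduces the question to a calculation with lattices.

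Our group $G$ is disconnected and has large dimension. We do not decide whether a connected reductive group can have a nonconstant unramified mod $p$ invariant in characteristic $p$.

\tableofcontents

\section{Background on mod $p$ cohomology}
\label{background}

Let $F$ be a field of characteristic $p>0$, and write $\dlog b=db/b$. Kato's group $H^{n+1,n}(F)$ is the quotient of $\Omega^n_F$ by the exact forms and the forms $(a^p-a)\dlog b_1\wedge\cdots\wedge \dlog b_n$. The class of $a\dlog b_1\wedge\cdots\wedge\dlog b_n$ is the {\it symbol }$[a,b_1,\ldots,b_n\}$. It depends on $a$ only through the corresponding Artin-Schreier character $\chi\in H^1(F,\Z/p)$, and we also write it as $[\chi,b_1,\ldots,b_n\}$.

In terms of Galois cohomology, with $F_s$ a separable closure,
$$H^{n+1,n}(F)\cong H^1(F,\Omega^n_{\log,F_s})\quad\text{and}\quad K_n^M(F)/p\cong H^0(F,\Omega^n_{\log,F_s}).$$
The second isomorphism is the Bloch-Gabber-Kato theorem \cite{BK}. The symbol above is the cup product of $\chi$ with $\{b_1,\ldots,b_n\}$. See \cite[section 1]{Totaro} for these descriptions.

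We identify $\Z/p$ with $\frac{1}{p}\Z/\Z$, and we write $\delta$ for the connecting map from $H^1$ with coefficients $\Q/\Z$ to $H^2$ with coefficients $\Z$. For $\chi\in H^1(F,\Q/\Z)$ and $b\in F^*$, let $(\chi,b)=\delta\chi\cup b\in \Br(F)$. This class is zero if and only if $b$ is a norm from the cyclic extension defined by $\chi$. When $p\chi=0$, it corresponds to $[\chi,b\}$ under the isomorphism $\Br(F)[p]\cong H^{2,1}(F)$.

Let $v$ be a discrete valuation of $F$ (always of rank one), with valuation ring $O_v$ and residue field $\kappa$. A class in $H^{n+1,n}(F)$ is {\it unramified }at $v$ if it is a sum of symbols $[a,b_1,\ldots,b_n\}$ with $a\in O_v$ and $b_i\in O_v^*$. We use the following results of Izhboldin and Totaro \cite{Izhboldin}, \cite[Theorems 2.3 and 2.4]{Totaro}.

\begin{theorem}
\label{known}
(1) A class in $H^{n+1,n}(F)$ is unramified at $v$ if and only if its image over the completion of $F$ is unramified.

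(2) If $F$ is complete, then reducing the entries of symbols gives an isomorphism from the unramified subgroup of $H^{n+1,n}(F)$ to $H^{n+1,n}(\kappa)$.

(3) A class in $H^{n+1,n}(F(t))$ that is unramified at every closed point of $\P^1_F$ comes from $H^{n+1,n}(F)$.
\end{theorem}

For an affine group scheme $G$ over a field $k$ of characteristic $p$, an {\it invariant }with values in $H^{n+1,n}$ is a natural transformation $H^1(F,G)\arrow H^{n+1,n}(F)$ on fields $F$ over $k$, where torsors are taken in the fppf topology. It is {\it normalized }if it vanishes on the trivial torsor. We call it {\it unramified }if each of its values, over each field $F$, is unramified at every discrete valuation of $F$.

\section{Norms from wildly ramified extensions}
\label{normsect}

In this section, we bound the differential form $\dlog x\wedge\dlog y$ when $x$ and $y$ are norms from a ramified cyclic $p$-extension.

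Let $K$ be a complete discretely valued field of characteristic $p$ whose residue field $\kappa$ has $[\kappa:\kappa^p]<\infty$. Fix an absolute value on $K$, and extend it to all finite extensions. Let $u_0$ be a uniformizer, and let $u_1,\ldots,u_r$ be units lifting a $p$-basis of $\kappa$. Each $f\in K$ has a unique expansion $f=\sum_I f_I^pu^I$, where $I$ runs through $\{0,\ldots,p-1\}^{r+1}$, and $|f|=\max_I|f_I^pu^I|$.

It follows that the $O_K$-module $\Lambda^n_K\subset\Omega^n_K$ spanned by all forms $\dlog b_1\wedge\cdots\wedge\dlog b_n$ with $b_i\in K^*$ is free, with a basis given by the wedge products of the forms $\dlog u_j$. For $\eta\in\Omega^n_K$, let $|\eta|_K$ be the largest absolute value of a coefficient of $\eta$ in a basis of $\Lambda^n_K$. Then
$$|\eta\wedge\eta'|_K\leq |\eta|_K|\eta'|_K\quad\text{and}\quad |df|_K=\max_{I\neq 0}|f_I^pu^I|\leq |f|.$$
The Cartier operator $C$ acts on a closed form by replacing each coefficient $f$, in the basis above, by $f_0$. So $|C\eta|_K^p\leq |\eta|_K$.

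Say that $a\in K$ is {\it reduced }if $|a|\leq 1$ or $|da|_K=|a|$. If $a$ is not reduced, then $a=g^p+f$ with $|f|<|a|$, and $g+f$ is an element of smaller absolute value with the same Artin-Schreier class. So every Artin-Schreier class has a reduced representative.

For a finite Galois extension $L/K$, we have $\Omega^n_L=L\otimes_K\Omega^n_K$, and the sum over the Galois group gives a trace map $\Tr\colon\Omega^n_L\arrow\Omega^n_K$.

\begin{lemma}
\label{trace}
If $L/K$ is a Galois extension of $p$-power degree, then $|\Tr\eta|_K\leq|\eta|_L$ for all $\eta\in\Omega^n_L$.
\end{lemma}

\begin{proof}
By transitivity of the trace, we can assume that $L=K(z)$ has degree $p$, where $z^p-z=a$ and $a$ is reduced. If $|a|\leq 1$, then $L/K$ is unramified, so that $\Lambda^n_L=O_L\otimes\Lambda^n_K$, and the inequality is clear.

Suppose that $|a|>1$. Then $|z|=|a|^{1/p}$, and $|a-g^p|\geq |da|_K=|a|$ for all $g\in K$. So either $|z|$ is not in $|K^*|$, or $|z|=|c|$ for some $c\in K$ and the residue of $z/c$ has degree $p$ over $\kappa$. In both cases, for $c_i\in K$,
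$$f=\sum_{i=0}^{p-1}c_iz^i\quad\text{has}\quad |f|=\max_i|c_iz^i|.$$
This has two consequences. First, $\Tr f=-c_{p-1}$, and so $|\Tr f|\leq |z|^{1-p}|f|$. Second, for $f\neq 0$, the formula
$$\dlog f=\sum_{c_i\neq 0}\frac{c_iz^i}{f}(\dlog c_i+i\dlog z)$$
shows that $\Lambda^1_L$ is spanned over $O_L$ by $\Lambda^1_K$ and $\dlog z$. Since $dz=-da$, we have $\dlog z=-(a/z)\dlog a$. Therefore $\Lambda^n_L\subset (a/z)O_L\otimes\Lambda^n_K$. As $|a/z|=|z|^{p-1}$, the bound on $\Tr f$ gives the result.
\end{proof}

\begin{theorem}
\label{norms}
Let $L/K$ be a cyclic extension of degree $p^e$, with $e\geq 1$. Suppose that its subextension of degree $p$ is the Artin-Schreier extension given by a reduced element $a_0$ with $|a_0|>1$. If $x,y\in K^*$ are norms from $L$, then
$$|\dlog x\wedge\dlog y|_K\leq |a_0|^{-(p-1)p^{e-2}}.$$
\end{theorem}

The proof uses a 1-form $\theta$ that is large over $K$ and becomes much smaller over $L$. This is the form underlying Kato's refined Swan conductor \cite{KatoSwan}, and the size function on Witt vectors below gives Brylinski's filtration \cite{Brylinski}.

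\begin{proof}
Write $\varphi$ for the Frobenius map on Witt vectors. By Artin-Schreier-Witt theory, there are $a=(a_0,\ldots,a_{e-1})\in W_e(K)$ and $z\in W_e(L)$ with $\varphi z-z=a$. Adding $(\varphi-1)V^i[g]$ to $a$ changes $a_i$ by $g^p-g$ and does not change the earlier components. So we can assume that every $a_i$ is reduced.

For a Witt vector $w$ of length $e$, let
$$\|w\|=\max_i|w_i|^{p^{e-1-i}}\quad\text{and}\quad Dw=\sum_{i=0}^{e-1}w_i^{p^{e-1-i}-1}dw_i.$$
The map $D$ is additive \cite[section 7]{SerreWitt}, it vanishes on the image of $\varphi$, and $|Dw|\leq\|w\|$. Also, $\|w+w'\|\leq\max(\|w\|,\|w'\|)$, because the polynomials defining Witt vector addition are weighted homogeneous with integer coefficients. Let $\theta=Da$ and $\rho=\|a\|$. Then $\rho\geq|a_0|^{p^{e-1}}>1$.

We claim that $|\theta|_K=\rho$. For $e=1$, this holds because $a_0$ is reduced. For $e>1$, let $a'=(a_0,\ldots,a_{e-2})$, so that $\rho=\max(\|a'\|^p,|a_{e-1}|)$. We have $C\theta=Da'$, and so $|\theta|_K\geq\|a'\|^p$ by induction on $e$. If $|a_{e-1}|>\|a'\|^p$, then the term $da_{e-1}$ of $\theta$ has norm $|a_{e-1}|$, and the other terms have smaller norm. The claim follows.

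On the other hand, $\|z\|^p=\|z+a\|\leq\max(\|z\|,\rho)$, and hence $\|z\|\leq\rho^{1/p}$. Over $L$ we have $\theta=-Dz$. So $|\theta|_L\leq\rho^{1/p}$.

Now let $x=N_{L/K}(f)$. Then $\theta\wedge\dlog x=\Tr(\theta\wedge\dlog f)$, and Lemma \ref{trace} gives
$$|\theta\wedge\dlog x|_K\leq\rho^{1/p}.$$
Let $\theta_1$ be a scalar multiple of $\theta$ with $|\theta_1|_K=1$, and extend it to a basis of $\Lambda^1_K$. The last inequality says that $\dlog x=c\theta_1+\epsilon$, where $|c|\leq 1$ and $|\epsilon|_K\leq\rho^{-(p-1)/p}$. The same holds for $y$. Since $\theta_1\wedge\theta_1=0$, we conclude that
$$|\dlog x\wedge\dlog y|_K\leq\rho^{-(p-1)/p}\leq|a_0|^{-(p-1)p^{e-2}}.$$
\end{proof}

\section{An unramified symbol}

We now give seven relations in the Brauer group which force a symbol of degree 3 to be unramified at every discrete valuation. For the rest of the paper, let $e=2$ if $p$ is odd and $e=4$ if $p=2$, and let $q=p^e$. The reason for this choice is the inequality
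\begin{equation}
\label{exponent}
(p-1)^2p^{e-3}>1.
\end{equation}

\begin{theorem}
\label{unram}
Let $F$ be a field of characteristic $p$. Let $\chi_1,\chi_2,\chi_3,\psi$ be elements of $H^1(F,\Q/\Z)$ with $p\chi_i=0$ and $q\psi=0$, and put $\chi_4=(q/p)\psi$. Let $x_1,x_2,x_3,y_1,y_2\in F^*$. Suppose that, in $\Br(F)$,
\begin{gather}
(\chi_1,x_1)=(\chi_2,x_2),\quad (\chi_2,y_1)=(\chi_3,y_2),\quad (\chi_3,x_2)=(\chi_4,x_3),\label{chain}\\
(\psi,x_1)=(\psi,y_1)=0,\quad (\chi_1,x_3)=(\chi_1,y_2)=0.\label{normrel}
\end{gather}
Then the class $\omega=[\chi_1,x_1,y_1\}\in H^{3,2}(F)$ is unramified at every discrete valuation of $F$.
\end{theorem}

\begin{proof}
Symbols are alternating in their multiplicative entries. So the relations (\ref{chain}) give
\begin{equation}
\label{twoways}
\omega=[\chi_1,x_1,y_1\}=[\chi_2,x_2,y_1\}=[\chi_3,x_2,y_2\}=[\chi_4,x_3,y_2\}.
\end{equation}

Let $v$ be a discrete valuation of $F$. The data and the relations descend to a subfield $F_0$ that is finitely generated over $\F_p$. If $v$ is trivial on $F_0$, then $\omega$ is unramified. Otherwise, $v$ restricts to a discrete valuation of $F_0$ whose residue field $\kappa$ has finite transcendence degree over $\F_p$, so that $[\kappa:\kappa^p]<\infty$. By Theorem \ref{known}(1), it suffices to work over the completion $K$ of $F_0$, to which section \ref{normsect} applies.

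If $\chi_1$ or $\chi_4$ is zero over $K$, then $\omega=0$ by (\ref{twoways}). So we can assume that $\chi_1$ has order $p$ and $\psi$ has order $q$. Represent $\chi_1$ and $\chi_4$ by reduced elements $a$ and $a'$, and let $A=\max(1,|a|)$ and $A'=\max(1,|a'|)$. Note that a form $\eta\in\Omega^2_K$ with $|\eta|_K<1$ is zero in $H^{3,2}(K)$, since each element of the maximal ideal can be written as $g^p-g$.

Suppose that $A<(A')^{(p-1)p^{e-2}}$. Then $|a'|>1$. By (\ref{normrel}), $x_1$ and $y_1$ are norms from the extension defined by $\psi$, whose subextension of degree $p$ is defined by $\chi_4$. Theorem \ref{norms} gives $|a\dlog x_1\wedge\dlog y_1|_K<1$. So $\omega=0$.

Suppose that $A'<A^{(p-1)/p}$. Then $|a|>1$. By (\ref{normrel}), $x_3$ and $y_2$ are norms from the extension of degree $p$ defined by $\chi_1$. Theorem \ref{norms} gives $|a'\dlog x_3\wedge\dlog y_2|_K<1$. So again $\omega=0$.

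If neither inequality holds, then
$$A\geq (A')^{(p-1)p^{e-2}}\geq A^{(p-1)^2p^{e-3}}.$$
By (\ref{exponent}), this forces $A=A'=1$. Then $\chi_1$ defines an unramified extension of degree $p$, and so the norms $x_3$ and $y_2$ have valuations divisible by $p$. After multiplying them by $p$th powers, they are units. Since $a'\in O_K$, the class $\omega=[a',x_3,y_2\}$ is unramified.
\end{proof}

\section{The group $G$ and its invariant}
\label{groupsect}

In this section, we construct a group whose torsors give solutions of (\ref{chain}) and (\ref{normrel}). The construction uses a coflasque resolution, in the sense of Colliot-Th\'el\`ene and Sansuc \cite{CTS}. Recall that a $P$-lattice $M$ is {\it coflasque }if $H^1(Q,M)=0$ for every subgroup $Q\subset P$.

Let $P=(\Z/p)^3\times\Z/q$, written additively, with standard generators $\sigma_1,\ldots,\sigma_4$. Let $\chi_1,\chi_2,\chi_3,\psi\colon P\arrow\Q/\Z$ be the dual characters, and let $\chi_4=(q/p)\psi$. Thus $\chi_i(\sigma_j)$ is $1/p$ if $i=j$ and 0 otherwise.

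Let $B$ and $B'$ be the free abelian groups with bases $x_1,x_2,x_3$ and $y_1,y_2$, with trivial action of $P$. Define subgroups
\begin{align*}
R&=\langle\chi_1x_1-\chi_2x_2,\ \chi_3x_2-\chi_4x_3,\ \psi x_1,\ \chi_1x_3\rangle\subset\Hom(P,B\otimes\Q/\Z),\\
R'&=\langle\chi_2y_1-\chi_3y_2,\ \psi y_1,\ \chi_1y_2\rangle\subset\Hom(P,B'\otimes\Q/\Z).
\end{align*}
The group $P$ acts on functions on $P$ by $(gf)(h)=f(g+h)$. Let $X$ be the group of functions $f\colon P\arrow B\otimes\Q$ for which $h\mapsto f(h)-f(0) \pmod B$ is an element of $R$, modulo the constant functions. This is a $P$-lattice, and there is an obvious map $\Fun(P,B)\arrow X$ with kernel the constant functions $B$. Let
$$\Pi=\Fun(P,B)\oplus\bigoplus_{Q\subset P}\Z[P/Q]\otimes X^Q,$$
where $P$ acts on $\Z[P/Q]\otimes X^Q$ through the first factor only. This is a permutation lattice. The natural map $\Pi\arrow X$, which takes $g\otimes f$ to $gf$, is surjective on $Q$-invariants for every subgroup $Q$. So its kernel $M$ is coflasque, and $M^P$ contains $B$.

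Define $X'$, $\Pi'$, and $M'$ in the same way from $B'$ and $R'$. We have exact sequences
\begin{equation}
\label{resolution}
0\arrow M\arrow\Pi\arrow X\arrow 0,\qquad 0\arrow M'\arrow\Pi'\arrow X'\arrow 0.
\end{equation}
Let $Y=M\oplus M'$. The group $P$ acts faithfully on $Y$. Indeed, $\Fun(P,B)\arrow X$ is rationally surjective, and so $M\otimes\Q$ contains a copy of $\Q[P]\otimes X$.

\begin{lemma}
\label{relations}
The subgroup $R$ of $\Hom(P,B\otimes\Q/\Z)=H^2(P,B)$ maps to zero in $H^2(P,M)$. Likewise, $R'$ maps to zero in $H^2(P,M')$.
\end{lemma}

\begin{proof}
Let $\ell\in R$, and lift it to a function $f\colon P\arrow B\otimes\Q$. View $f$ as an element of $\Fun(P,B)\otimes\Q\subset\Pi\otimes\Q$. Choose $\pi\in\Pi$ with the same image in $X$ as $f$. Then $m=f-\pi$ is in $M\otimes\Q$. For $g\in P$, the function $gf-f$ is congruent to the constant function $f(g)$ modulo $\Fun(P,B)$. So $gm-m-f(g)$ is in $(M\otimes\Q)\cap\Pi=M$. Thus $\ell$ is a coboundary, as a cocycle with values in $M\otimes\Q/\Z$. The same proof works for $R'$.
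\end{proof}

Let
$$1\arrow T\arrow U\arrow S\arrow 1$$
be the exact sequence of split tori over $\F_p$ with character lattices $X\oplus X'$, $\Pi\oplus\Pi'$, and $Y$. Our group is
$$G=T\rtimes P.$$
It is smooth over $\F_p$, of dimension $5(|P|-1)$.

Let $A$ be a field or a discrete valuation ring of characteristic $p$. A $G$-torsor over $A$ is the same as a $P$-torsor $\Spec L\arrow\Spec A$ together with a torsor for the twisted torus ${}_LT$. The torus ${}_LU$ is a product of Weil restrictions of $G_m$ from finite \'etale $A$-algebras, and so $H^1(A,{}_LU)=0$. Therefore
$$H^1(A,{}_LT)=\Hom_P(Y,L^*)/\operatorname{im}\Hom_P(\Pi\oplus\Pi',L^*).$$
So each $G$-torsor $\xi$ over $A$ is given by a pair $(L,s)$, where $s\colon Y\arrow L^*$ is a $P$-equivariant homomorphism. The elements $s(x_i)$ and $s(y_j)$ are in $A^*$.

When $A$ is a field $F$, the torsor $L$ turns each character of $P$ into an element of $H^1(F,\Q/\Z)$, which we denote by the same letter. Define
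$$\omega(\xi)=[\chi_1,s(x_1),s(y_1)\}\in H^{3,2}(F).$$

\begin{proposition}
\label{invariant}
This formula defines a normalized unramified invariant $\omega$ of $G$ over $\F_p$. For a $G$-torsor over $F[[t]]$, the isomorphism of Theorem \ref{known}(2) takes the value of $\omega$ on the generic fiber to its value on the closed fiber.
\end{proposition}

\begin{proof}
The constant function $x_1\in\Fun(P,B)\subset\Pi$ is the sum of a free $P$-orbit of basis elements, and similarly for $y_1$. So multiplying $s$ by an element of $\Hom_P(\Pi\oplus\Pi',L^*)$ multiplies $s(x_1)$ and $s(y_1)$ by norms from $L$. Such a norm $b$ has $[\chi_1,b\}=0$. Hence $\omega(\xi)$ depends only on $\xi$. It is natural in $F$, and it is zero on the trivial torsor.

The pair $(L,s)$ gives a homomorphism $H^2(P,Y)\arrow\Br(F)$ that takes $\delta\chi\cup b$ to $(\chi,s(b))$ for $b\in Y^P$. By Lemma \ref{relations}, the elements $s(x_i)$ and $s(y_j)$ satisfy (\ref{chain}) and (\ref{normrel}). So $\omega$ is unramified, by Theorem \ref{unram}. For the last statement, choose the pair $(L,s)$ over $F[[t]]$. Then $\chi_1$ is represented by an element of $F[[t]]$, the elements $s(x_1)$ and $s(y_1)$ are units, and their reductions compute $\omega$ on the closed fiber.
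\end{proof}

\section{A calculation with lattices}

Since $\omega$ is unramified, we cannot prove that it is nonzero by taking residues. In this section, we prove the corresponding statement in the cohomology of $P$. The method is to write down a pairing between $X$ and $X'$ with a strong divisibility property.

For a function $f$ on $P$, let
$$\Delta_if(h)=f(h+\sigma_i)-f(h)\quad\text{and}\quad\nabla_if(h)=f(h-\sigma_i)-f(h).$$
For $f=f_1x_1+f_2x_2+f_3x_3$ in $X$ and $f'=f'_1y_1+f'_2y_2$ in $X'$, define
\begin{align}
\langle f,f'\rangle&=\sum_{h\in P}\big[(\Delta_1f_1+\Delta_2f_2)f'_1+(\Delta_3f_2+\Delta_4f_3)f'_2\big](h)\label{pair1}\\
&=\sum_{h\in P}\big[f_1\nabla_1f'_1+f_2(\nabla_2f'_1+\nabla_3f'_2)+f_3\nabla_4f'_2\big](h).\label{pair2}
\end{align}
The two sums agree by a change of variable. They vanish if $f$ or $f'$ is constant, and so they give a $P$-invariant bilinear map $X\times X'\arrow\Q$. For a character $\ell\colon P\arrow\Q/\Z$, write $\widetilde{\ell}$ for its lift with values in $[0,1)$.

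\begin{lemma}
\label{divisible}
Let $Q$ be a subgroup of $P$. If $f\in X^Q$ and $f'\in (X')^Q$, then $\langle f,f'\rangle$ is an integer divisible by $|Q|$.
\end{lemma}

\begin{proof}
Represent $f$ and $f'$ by functions that vanish at 0. For $g\in Q$, the function $gf-f$ is constant and has sum zero, and so it is zero. Thus $f$ and $f'$ are functions on $P/Q$. Their reductions modulo $\Z$ are elements of $R$ and $R'$, with components
\begin{gather*}
\ell_1=\alpha\chi_1+\lambda\psi,\qquad\ell_2=-\alpha\chi_2+\beta\chi_3,\qquad\ell_3=-\beta\chi_4+\mu\chi_1,\\
m_1=\gamma\chi_2+\lambda'\psi,\qquad m_2=-\gamma\chi_3+\mu'\chi_1,
\end{gather*}
for some integers $\alpha,\beta,\gamma,\lambda,\lambda',\mu,\mu'$. All five are characters of $P/Q$. Let $I=\langle f,f'\rangle/|Q|$, which is given by (\ref{pair1}) or (\ref{pair2}) with the sum taken over $P/Q$. We have to show that $I\in\Z$.

We have $\ell_1(\sigma_1)+\ell_2(\sigma_2)=0$ and $\ell_2(\sigma_3)+\ell_3(\sigma_4)=0$. So the coefficients of $f'_1$ and $f'_2$ in (\ref{pair1}) are integer-valued. Likewise,
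$$m_1(\sigma_1)=0,\qquad m_1(\sigma_2)+m_2(\sigma_3)=0,\qquad m_2(\sigma_4)=0,$$
and so the coefficients of $f_1,f_2,f_3$ in (\ref{pair2}) are integer-valued. Hence $I$ modulo $\Z$ depends only on the characters $\ell_i$ and $m_j$, and we can assume that $f_i=\widetilde{\ell}_i$ and $f'_j=\widetilde{m}_j$. Then $\nabla_1f'_1=\nabla_4f'_2=0$, and so $I=I_1+I_2$, where
$$I_j=\sum_{h\in P/Q}\widetilde{\ell}_2(h)\,\nabla_{j+1}\widetilde{m}_j(h).$$

Suppose that the cyclic groups generated by $\ell_2$ and $m_j$ meet in zero. Then $(\ell_2,m_j)$ maps $P/Q$ onto $\operatorname{im}(\ell_2)\times\operatorname{im}(m_j)$. The function $\nabla_{j+1}\widetilde{m}_j$ factors through $\operatorname{im}(m_j)$ and has sum zero there. So $I_j=0$.

Since $p\ell_2=0$, the only other possibility is that $\ell_2=cm_j\neq 0$ for some integer $c$. We claim that $c$ is then prime to $p$ and that $p^3$ divides $|P/Q|$.

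Let $j=1$. Evaluating at $\sigma_3$ gives that $p$ divides $\beta$, and so $p\nmid\alpha$. Evaluating at $\sigma_2$ then gives $p\nmid c\gamma$. Now $m_2$ is nonzero on $\sigma_3$; the character $\ell_2$ vanishes on $\sigma_3$ but not on $\sigma_2$; and $\ell_1$ vanishes on $\sigma_3$ and $\sigma_2$ but not on $\sigma_1$. So $\sigma_3,\sigma_2,\sigma_1$ successively generate a strictly increasing chain of three nonzero subgroups of $P/Q$.

Let $j=2$. Evaluating at $\sigma_2$ gives that $p$ divides $\alpha$, and so $p\nmid\beta$. Evaluating at $\sigma_3$ gives $p\nmid c\gamma$. Now $m_1$ is nonzero on $\sigma_2$; the character $\ell_2$ vanishes on $\sigma_2$ but not on $\sigma_3$; and $\ell_3$ vanishes on $\sigma_2$ and $\sigma_3$ but not on $\sigma_4$. This proves the claim.

Because $c$ is prime to $p$, the character $m_j$ is a multiple of $\ell_2$. So the summand in $I_j$ lies in $p^{-2}\Z$ and depends only on $\ell_2(h)$. Each of the $p$ values of $\ell_2$ occurs $|P/Q|/p$ times, which is a multiple of $p^2$. Thus $I_j\in\Z$.
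\end{proof}

\begin{proposition}
\label{groupcoh}
The class $\zeta=\delta\chi_1\cup(x_1\otimes y_1)$ is nonzero in $H^2(P,M\otimes M')$.
\end{proposition}

\begin{proof}
Tensor the first sequence in (\ref{resolution}) with $X'$, and the second with $M$. We get connecting maps
$$(X\otimes X')^P\xrightarrow{\ \partial_1\ }H^1(P,M\otimes X')\xrightarrow{\ \partial_2\ }H^2(P,M\otimes M').$$
Since $M$ is coflasque and $\Pi'$ is a permutation lattice, $H^1(P,M\otimes\Pi')=0$ by Shapiro's lemma. So $\partial_2$ is injective. The kernel of $\partial_1$ is the image of $(\Pi\otimes X')^P$. It is generated by elements of the form $\sum_{g\in P/Q}g(f\otimes f')$ with $f\in X^Q$ and $f'\in(X')^Q$. By Lemma \ref{divisible}, the pairing takes these elements into $|P|\Z$. So it suffices to find $\Phi\in(X\otimes X')^P$ such that $\partial_2\partial_1\Phi=-\zeta$ and the pairing takes $\Phi$ to $|P|/p$.

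Write $\chi=\chi_1$, and let $c(g,h)=\widetilde{\chi}(g)+\widetilde{\chi}(h)-\widetilde{\chi}(g+h)$, the standard cocycle for $\delta\chi$. Consider the integer-valued function
$$\Phi(u,v)=\widetilde{\chi}(u-v)-\widetilde{\chi}(u)+\widetilde{\chi}(v)$$
on $P\times P$. View it as an element of $\Fun(P,\Z)x_1\otimes\Fun(P,\Z)y_1\subset\Pi\otimes\Pi'$. For $g\in P$,
$$(g\Phi-\Phi)(u,v)=c(g,u)-c(g,v).$$
So the image of $\Phi$ in $X\otimes X'$ is $P$-invariant, and $\partial_1\Phi$ is the class of the cocycle $g\mapsto-x_1\otimes c(g,\cdot)y_1$. The identity
$$c(g',g+v)-c(g+g',v)+c(g,v)=c(g,g')$$
then shows that $\partial_2\partial_1\Phi=-\zeta$. Finally, by (\ref{pair1}), the value of the pairing on $\Phi$ is
$$\sum_{h\in P}\big(\Phi(h+\sigma_1,h)-\Phi(h,h)\big)=|P|\,\widetilde{\chi}(\sigma_1)=|P|/p.$$
\end{proof}

\section{Nonvanishing of the invariant}

We now pass from the cohomology of $P$ to the cohomology of a field. The obstruction is a Chow group of codimension 2, which vanishes because $Y$ is coflasque. This step is known from the work of Merkurjev and Panin \cite{MP} and Blinstein and Merkurjev \cite{BM}; we include the argument.

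\begin{lemma}
\label{chow}
Let $L/K$ be a Galois extension of fields of characteristic $p$ with group $P$, and let $Z={}_LS$ be the corresponding torus over $K$ with character lattice $Y$. Then $CH^2(Z)=0$.
\end{lemma}

\begin{proof}
The torus ${}_LU$ is a ${}_LT$-torsor over $Z$, and it is an open subset of a representation of ${}_LT$. By homotopy invariance and localization in equivariant $K$-theory \cite{Thomason}, the representation ring of ${}_LT$ maps onto $K_0(Z)$. Every irreducible representation of ${}_LT$ is obtained by restriction of scalars from a character defined over a field $K'=L^Q$, for some subgroup $Q$. So $K_0(Z)$ is generated by direct images of line bundles on the varieties $Z_{K'}$. These line bundles are trivial, since $\Pic(Z_{K'})=H^1(Q,Y)=0$. So their direct images are trivial bundles, and $K_0(Z)=\Z$. For a smooth variety, $CH^2$ is isomorphic to the second graded piece of the filtration of $K_0$ by codimension of support \cite[Example 15.3.6]{Fulton}. Hence $CH^2(Z)=0$.
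\end{proof}

\begin{theorem}
\label{main}
For every field $k$ of characteristic $p$, the smooth group $G=T\rtimes P$ has a nonzero normalized unramified invariant over $k$ with values in $H^{3,2}$. Namely, there are a field $F$ over $k$ and a $G$-torsor $\xi$ over $F$ with $\omega(\xi)\neq 0$.
\end{theorem}

\begin{proof}
Choose a field $K$ over $k$ and a Galois extension $L/K$ with group $P$; for example, let $L$ be the function field of the regular representation. Let $Z={}_LS$, so that $Z_L=\Spec L[Y]$. Let $F=K(Z)$ and $E=L(Z)$. Then $E/F$ is Galois with group $P$, and the inclusion $Y\subset E^*$ defines a $G$-torsor $\xi$ over $F$.

Suppose that $\omega(\xi)=0$. By section \ref{background}, $\omega(\xi)$ is the inflation of the class $\chi_1\cup\{x_1,y_1\}$ in $H^1(P,K_2(E)/p)$. Inflation is injective on $H^1$, and so this class is zero. By Suslin, $K_2(E)$ has no $p$-torsion \cite{Suslin}. Applying the connecting map for
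$$0\arrow K_2(E)\xrightarrow{\ p\ }K_2(E)\arrow K_2(E)/p\arrow 0,$$
we find that $\delta\chi_1\cup\{x_1,y_1\}=0$ in $H^2(P,K_2(E))$. This is the image of $\zeta$ under the symbol map $M\otimes M'\arrow K_2(E)$. So we get a contradiction to Proposition \ref{groupcoh} if we show that the symbol map is injective on $H^2$.

Consider the Gersten complex of $Z_L$,
$$K_2(E)\arrow C^1\arrow C^2,$$
where $C^1$ is the sum of the groups $L(z)^*$ over the points $z$ of codimension 1, and $C^2$ is the group of cycles of codimension 2. The cohomology of this complex for a split torus is computed by homotopy invariance and localization \cite{Rost}. It vanishes in degrees 1 and 2. In degree 0, it is the subgroup $N\subset K_2(E)$ generated by symbols of units in $L[Y]$, and the quotient of $N$ by the symbols with an entry in $L^*$ is $\bigwedge^2Y$.

Since $M\otimes M'$ is a direct summand of $\bigwedge^2Y$, the symbol map $M\otimes M'\arrow N$ is a split injection of $P$-modules. Next, we have an exact sequence
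$$0\arrow K_2(E)/N\arrow C^1\arrow C^2\arrow 0.$$
By Shapiro's lemma and Hilbert's Theorem 90, $H^1(P,C^1)=0$. The groups $(C^1)^P$ and $(C^2)^P$ are the corresponding terms of the Gersten complex of $Z$. So
$$H^1(P,K_2(E)/N)\cong CH^2(Z)=0$$
by Lemma \ref{chow}. Therefore $H^2(P,N)\arrow H^2(P,K_2(E))$ is injective, as we want.
\end{proof}

\section{Noether's problem}

A variety $W$ over $k$, or its function field, is {\it retract rational }if the identity map of some dense open subset of $W$ factors through an open subset of an affine space. This property is preserved by extension of the base field, and a variety that is stably rational over an algebraically closed field is retract rational.

Let $n=|P|$, and let $G_1=T[n]\rtimes P\subset G$. This is a finite solvable group scheme over $\F_p$ whose order is a power of $p$.

\begin{theorem}
\label{noether}
Let $k$ be any field of characteristic $p$. The following fields are neither retract rational nor stably rational over $k$:

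(1) the field $k(V)^H$, where $H$ is $G$ or $G_1$ and $V$ is any generically free representation of $H$ over $k$;

(2) the multiplicative invariant field $k(Y)^P$.
\end{theorem}

\begin{proof}
We can assume that $k$ is algebraically closed, and then it suffices to disprove retract rationality.

For a $P$-torsor $L$ over a field $F$, the group $H^1(F,{}_LT)$ is killed by $n$. By the Kummer sequence, $H^1(F,{}_LT[n])$ maps onto it. So every $G$-torsor over a field comes from a $G_1$-torsor. By Theorem \ref{main}, for both choices of $H$, there is an $H$-torsor $\xi$ over a field $F\supset k$ with $\omega(\xi)\neq 0$. Here $\omega$ is evaluated on the associated $G$-torsor.

A dense open subset of $V$ is an $H$-torsor over a variety $W$ with function field $k(V)^H$. Suppose that $W$ is retract rational. After shrinking $W$, its identity map factors as $W\arrow W_1\arrow W$, with $W_1$ open in an affine space. The torsor over $W$ is versal \cite[Part 1, section 5]{GMS}, and so $\xi$ is its fiber at some point $w_1\in W(F)$. Choose also $w_0\in W(k)$; the fiber at $w_0$ is trivial. Join the images of $w_0$ and $w_1$ in affine space by a line, and map back to $W$. This gives an $H$-torsor over an open subset of $A^1_F$ containing 0 and 1, whose fiber at 0 is trivial and whose fiber at 1 is $\xi$.

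By Proposition \ref{invariant}, the value of $\omega$ on the generic fiber is unramified at every closed point of $\P^1_F$. By Theorem \ref{known}(3), it comes from a class $c\in H^{3,2}(F)$. Applying the last statement of Proposition \ref{invariant} at 0 and at 1 gives $c=0$ and $c=\omega(\xi)$. This contradiction proves (1).

For (2), let $V$ be the affine space whose coordinates are the elements of a permutation basis of $\Pi\oplus\Pi'$. The torus $U$ is open in $V$, and $G\subset U\rtimes P$ acts linearly on $V$. We have $U/T=S$, on which $P$ acts faithfully. So $V$ is a generically free representation of $G$, and $k(V)^G=k(S)^P=k(Y)^P$.
\end{proof}

\section{The Brauer group of multiplicative invariant fields}

Finally, we show that no multiplicative counterexample for a $p$-group in characteristic $p$ can be detected in degree 2. Every $p$-group is a Galois group over a field of Laurent series in characteristic $p$, and local duality then shows that each candidate class is ramified. For a field $E$ over $k$, write $\Br_{\text{nr}}(E/k)$ for the group of Brauer classes that come from $\Br(O_v)$ for every discrete valuation $v$ of $E$ trivial on $k$. This group is unchanged by purely transcendental extensions of $E$ \cite[section 6.2]{CTSk}.

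\begin{theorem}
\label{brauer}
Let $k$ be an algebraically closed field of characteristic $p$, let $\Gamma$ be a finite $p$-group, and let $N$ be a $\Gamma$-lattice. Then $\Br_{\text{\rm nr}}(k(N)^{\Gamma}/k)=0$.
\end{theorem}

\begin{proof}
We can assume that $\Gamma$ acts faithfully on $N$. Adding $\Z[\Gamma]^2$ to $N$ replaces $E=k(N)^{\Gamma}$ by a purely transcendental extension, by Galois descent for vector spaces. So we can also assume that $\Gamma$ acts freely on $\Spec k[N]$ outside a closed subset of codimension at least 2.

Let $\beta\in\Br_{\text{nr}}(E/k)$. It vanishes over the rational function field $k(N)$, and so it lies in $H^2(\Gamma,k(N)^*)$. Consider the exact sequence
$$0\arrow k^*\oplus N\arrow k(N)^*\arrow\operatorname{Div}(\Spec k[N])\arrow 0.$$
Since every prime divisor has trivial inertia group, the image of $\beta$ in $H^2(\Gamma,\operatorname{Div})$ is given by the residues of $\beta$, which are zero. Also, $H^2(\Gamma,k^*)=0$, because $k^*$ is uniquely $p$-divisible. So $\beta$ comes from a class $\beta_0\in H^2(\Gamma,N)$. Suppose that $\beta_0\neq 0$.

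Choose a perfect field $\kappa\supset k$ with absolute Galois group $\widehat{\Z}$. (The field $k(u)$ has a $\widehat{\Z}$-extension. Lift a generator of its Galois group to an automorphism of the algebraic closure, and take the fixed field.) Let $K=\kappa((t))$. The maximal pro-$p$ quotient of the Galois group of $K$ is free of infinite rank \cite[section II.2.2]{SerreGalois}. So there is a Galois extension $L/K$ with group $\Gamma$.

Local class field theory holds for $K$ \cite[Chapter XIII]{SerreLocal}. By the Tate-Nakayama theorem, the product with the fundamental class is an isomorphism
$$\widehat{H}^{-2}(\Gamma,\Hom(N,\Z))\cong\widehat{H}^0(\Gamma,\Hom(N,L^*)).$$
The left side is dual to $H^2(\Gamma,N)$ under the cup product. Hence there is a $\Gamma$-equivariant homomorphism $s\colon N\arrow L^*$ with $s_*\beta_0\neq 0$ in $\Br(K)$.

We can multiply $s$ by the norm of any element of $\Hom(N,L^*)$ without changing $s_*\beta_0$. Use this to make $s$ generic, as follows. The extension $L/K$ and the homomorphism $s$ descend to an extension $L_0/K_0$ with $K_0$ finitely generated over $k$. Then $s$ is a rational point of the $K_0$-torus $Z$ with character lattice $N$. The norm map $R_{L_0/K_0}(Z_{L_0})\arrow Z$ is surjective, and its source is a rational variety. Since $K$ has infinite transcendence degree over $K_0$, the source has a $K$-point lying over its generic point. Multiplying $s$ by the norm of this point, we can assume that $s$ takes a basis of $N$ to elements of $L$ that are algebraically independent over $k$.

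Now $s$ gives an equivariant embedding $k(N)\subset L$, hence an embedding $E\subset K$, and $\beta_K=s_*\beta_0\neq 0$. The valuation of $K$ restricts to a valuation of $E$ that is discrete or trivial, and is trivial on $k$. So $\beta_K$ comes from $\Br(\kappa[[t]])\cong\Br(\kappa)=0$. This is a contradiction. So $\beta_0=0$, and hence $\beta=0$.
\end{proof}

Thus, over an algebraically closed field $k$ of characteristic $p$, the field $k(Y)^P$ of Theorem \ref{noether} is separably unirational and has trivial unramified Brauer group, but it is not retract rational.

\begin{thebibliography}{99}

\bibitem{ABBB} A.~Auel, A.~Bigazzi, C.~B\"ohning, and H.-C.~Graf von Bothmer. Unramified Brauer groups of conic bundle threefolds in characteristic two. {\it Amer.\ J.\ Math.\ }{\bf 143} (2021).

\bibitem{Barge} J.~Barge. Cohomologie des groupes et corps d'invariants multiplicatifs. {\it Math.\ Ann.\ }{\bf 283} (1989), 519--528.

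\bibitem{BM} S.~Blinstein and A.~Merkurjev. Cohomological invariants of algebraic tori. {\it Algebra Number Theory }{\bf 7} (2013), 1643--1684.

\bibitem{BK} S.~Bloch and K.~Kato. $p$-adic \'etale cohomology. {\it Publ.\ Math.\ IHES }{\bf 63} (1986), 107--152.

\bibitem{Brylinski} J.-L.~Brylinski. Th\'eorie du corps de classes de Kato et rev\^etements ab\'eliens de surfaces. {\it Ann.\ Inst.\ Fourier }{\bf 33} (1983), 23--38.

\bibitem{CTO} J.-L.~Colliot-Th\'el\`ene and M.~Ojanguren. Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford. {\it Invent.\ Math.\ }{\bf 97} (1989), 141--158.

\bibitem{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc. La $R$-\'equivalence sur les tores. {\it Ann.\ Sci.\ ENS }{\bf 10} (1977), 175--229.

\bibitem{CTSk} J.-L.~Colliot-Th\'el\`ene and A.~Skorobogatov. {\it The Brauer-Grothendieck group. }Springer (2021).

\bibitem{Fulton} W.~Fulton. {\it Intersection theory, }2nd ed. Springer (1998).

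\bibitem{GMS} S.~Garibaldi, A.~Merkurjev, and J.-P.~Serre. {\it Cohomological invariants in Galois cohomology. }Amer.\ Math.\ Soc.\ (2003).

\bibitem{Gaschutz} W.~Gasch\"utz. Fixk\"orper von $p$-Automorphismengruppen rein-transzendenter K\"orpererweiterungen von $p$-Charakteristik. {\it Math.\ Z.\ }{\bf 71} (1959), 466--468.

\bibitem{Izhboldin} O.~Izhboldin. On the cohomology groups of the field of rational functions. {\it Mathematics in St.\ Petersburg, }Amer.\ Math.\ Soc.\ Transl.\ Ser.\ 2, {\bf 174} (1996), 21--44.

\bibitem{KatoSwan} K.~Kato. Swan conductors for characters of degree one in the imperfect residue field case. {\it Contemp.\ Math.\ }{\bf 83} (1989), 101--131.

\bibitem{Kuniyoshi} H.~Kuniyoshi. On a problem of Chevalley. {\it Nagoya Math.\ J.\ }{\bf 8} (1955), 65--67.

\bibitem{MP} A.~Merkurjev and I.~Panin. $K$-theory of algebraic tori and toric varieties. {\it $K$-Theory }{\bf 12} (1997), 101--143.

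\bibitem{Otabe} S.~Otabe. On retract rationality for finite connected group schemes. {\it Transform.\ Groups.}

\bibitem{Peyre} E.~Peyre. Unramified cohomology of degree 3 and Noether's problem. {\it Invent.\ Math.\ }{\bf 171} (2008), 191--225.

\bibitem{Rost} M.~Rost. Chow groups with coefficients. {\it Doc.\ Math.\ }{\bf 1} (1996), 319--393.

\bibitem{SaltmanNoether} D.~Saltman. Noether's problem over an algebraically closed field. {\it Invent.\ Math.\ }{\bf 77} (1984), 71--84.

\bibitem{SaltmanMult} D.~Saltman. Multiplicative field invariants. {\it J.\ Algebra }{\bf 106} (1987), 221--238.

\bibitem{SaltmanH3} D.~Saltman. Brauer groups of invariant fields, geometrically negligible classes, an equivariant Chow group, and unramified $H^3$. {\it Proc.\ Sympos.\ Pure Math.\ }{\bf 58}, part 1 (1995), 189--246.

\bibitem{SerreWitt} J.-P.~Serre. Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$. {\it Symposium internacional de topolog\'ia algebraica, }Mexico City (1958), 24--53.

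\bibitem{SerreLocal} J.-P.~Serre. {\it Local fields. }Springer (1979).

\bibitem{SerreGalois} J.-P.~Serre. {\it Galois cohomology. }Springer (1997).

\bibitem{Suslin} A.~Suslin. Torsion in $K_2$ of fields. {\it $K$-Theory }{\bf 1} (1987), 5--29.

\bibitem{Thomason} R.~Thomason. Algebraic $K$-theory of group scheme actions. {\it Algebraic topology and algebraic $K$-theory, }Princeton (1987), 539--563.

\bibitem{Totaro} B.~Totaro. Cohomological invariants in positive characteristic. arXiv:2003.08568 (numbering as in the version of March 2020).

\bibitem{Forms} Unramified differential forms and the Noether problem in positive characteristic. Preprint, arXiv:2612.37591 (2026).

\end{thebibliography}

\end{document}
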